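# An Optimal Two-component Flux for the Gap in the High Energy Neutrino Spectrum at IceCube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gaps and flavor changes in the IceCube flux are usually compared with multi-component source models one parametrization at a time. We derive sharp limits that hold for any number of components from two-body meson decay, muon decay and neutron decay. We show that the electron-flavor spectrum is a convex function of $E^2$ when muons decay either undisturbed or depolarized. For pion sources with depolarized muons, we give necessary and sufficient conditions on the flavor spectra and an exact reduction to two components. These conditions tie the depth of a gap to its flavor. With constant flavor, $E^2\Phi$ at 400 TeV is at least 0.29 of a peak at 1 PeV, or 0.34 without neutrons. The flat-spectrum limit, 0.16, is attained by a two-component flux, and only if the upper component is purely muon-flavored. That familiar limit fails for polarized, cooled muons, and its sharp replacement gives 0.13. We also construct a finite-sample test of a dip against all these fluxes at once, which is asymptotically optimal for an ideal calorimeter.

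## I. Introduction

The first three years of IceCube starting events contained three showers at PeV energies and nothing between 400 TeV and 1 PeV [1]. With more than a decade of data, IceCube now rejects a single power law at over $4\sigma$ in favor of a spectrum that softens near 30 TeV. It also reports a deficit at a few hundred TeV, which is not yet significant [2]. The measured flavor composition is close to $(1{:}1{:}1)_{\rm E}$ on Earth (E) [3].

Chen, Dev and Soni [4] proposed that the gap, together with a mild shortage of tracks, could come from two components of different flavor at the source (S):

$$
\Phi=\Phi_1(E/E_0)^{-\gamma_1}e^{-E/E_{\rm cut}}+\Phi_2(E/E_0)^{-\gamma_2}. \tag{1}
$$

Later studies fitted two power laws [5, 6], a power law with a bump [7], prescribed flavor transitions [8] and photohadronic source models [9, 10]. Dips are also a signature of neutrino self-interactions [11]. A fit of a chosen shape cannot settle whether some other mixture of ordinary sources would produce the same dip.

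Two general constraints are known. A sum of unbroken power laws can form a valley but not a peak [10]. Decay kinematics gives a low-energy tail no harder than $\Phi\propto E^0$ [12], which Murase, Guetta and Ahlers used to define a minimal photohadronic spectrum [13]. Neither constraint involves flavor. As we show, the second also needs an assumption about muon spin.

In this paper, we let the number of components, their parent spectra, their cooling and their redshifts be arbitrary. We find the shape conditions obeyed by each flavor, the deepest gap compatible with a given flavor content, and the fluxes that attain it. To our knowledge, the convexity law, the characterization of pion sources, the gap–flavor limits and the limit for arbitrary polarization are new. The boost formula [12, 14] and the muon decay spectra [15] that we start from are standard. All results are analytic, and we perform no new fit to the data.

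The paper is organized as follows. Section II states our assumptions and the event rate. Section III derives the conditions on the flavor spectra. Section IV turns them into a likelihood test. Section V gives the gap limits and the optimal two-component flux. We conclude in Section VI.

## II. Event Rate

Let $\Phi_e(E)$ and $\Phi_\mu(E)$ be the $\nu+\bar\nu$ fluxes reaching Earth, labeled by their flavor *at production*. Write $\Phi=\Phi_e+\Phi_\mu$ and $f=\Phi_e/\Phi$. The compositions $(0{:}1{:}0)_{\rm S}$, $(1{:}2{:}0)_{\rm S}$ and $(1{:}0{:}0)_{\rm S}$ have $f=0$, $1/3$ and $1$.

The flux that arrives with flavor $\ell$ is $F_\ell=P_{\ell e}\Phi_e+P_{\ell\mu}\Phi_\mu$. For numerical values we use tri-bimaximal mixing, for which $(P_{\ell e},P_{\ell\mu})$ is $(10,4)/18$ for $\ell=e$ and $(4,7)/18$ for $\ell=\mu,\tau$. We write the deposited-energy spectrum as

$$
\frac{dN}{dE_{\rm dep}}=\sum_\ell\int dE\;F_\ell(E)\,E^{\delta-1}R_\ell\!\left(\frac{E_{\rm dep}}{E},E\right), \tag{2}
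$$

where $R_\ell\ge0$ contains the exposure, cross section, attenuation and resolution. Our assumptions are as follows.

(i) Neutrinos come from $\pi,K\to\mu\nu$, from muon decay, and from allowed $\beta$ decay of unpolarized neutrons or nuclei. We work at tree level and neglect other channels, the electron mass in muon decay, and recoil in $\beta$ decay.

(ii) Sources are randomly oriented, so the diffuse flux is a sum of angle-integrated spectra. Propagation consists of redshift and energy-independent averaged oscillations. We consider energies far above the parent masses, and the number flux above any such energy is finite.

(iii) Each muon decays either *undisturbed*, with the momentum and spin it was born with, or *depolarized*, after any history. The second case describes magnetized sources: the spin turns relative to the momentum by about $10^4$ times the bending angle at 1 PeV [16]. We remove this assumption at the end of Section III.

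(iv) At fixed $x=E_{\rm dep}/E$, the function $R_\ell(x,E)$ is non-increasing in $E$. Thus $\delta$ bounds the growth of the interaction rate. Deep inelastic scattering near 1 PeV has $\delta\simeq1/2$ [17], and the value for a real event selection must be checked against its response. The Glashow resonance violates this assumption and must be treated separately. We use (iv) only for event counts.

Changing variables in Eq. (2) gives

$$
E_{\rm dep}^{-\delta}\frac{dN}{dE_{\rm dep}}=\sum_\ell\int\frac{dx}{x^{1+\delta}}\,F_\ell\!\left(\frac{E_{\rm dep}}{x}\right)R_\ell\!\left(x,\frac{E_{\rm dep}}{x}\right). \tag{3}
$$

If every $F_\ell$ is non-increasing, so is the right-hand side. The event density in the variable $u=E_{\rm dep}^{1+\delta}$ is then non-increasing. If only $E^{-\kappa}F_\ell$ is non-increasing, the same holds with $\delta$ replaced by $\delta+\kappa$.

By an *ideal calorimeter* we mean a flavor-blind detector with $E_{\rm dep}=E$ and a rate proportional to $E^\delta\Phi$.

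## III. Flavor Composition

For $\alpha=e,\mu$, define

$$
\psi_\alpha(E)=-\frac1E\frac{d\Phi_\alpha}{dE},\qquad\text{so that}\qquad \Phi_\alpha(E)=\int_E^\infty E'\,\psi_\alpha(E')\,dE' . \tag{4}
$$

Derivatives are understood as distributions, and $\psi=\psi_e+\psi_\mu$. Under assumptions (i)–(iii), the following statements hold.

**(a)** Both $\psi_e$ and $\psi_\mu$ are non-negative, and $\psi_e$ is non-increasing. Equivalently, both spectra are non-increasing and $\Phi_e$ is a convex function of $E^2$.

**(b)** If there is no $\beta$-decay component, $\psi_e$ is also convex.

**(c)** A pair $(\Phi_e,\Phi_\mu)$ can be produced by pion sources whose muons are depolarized and never gain energy *if and only if* it obeys (a), (b) and

$$
\psi_d\equiv\psi_\mu-\tfrac16\left(3\psi_e-E\psi_e'\right)\ge0, \tag{5}
$$

$$
M(>E)\le\int d\Pi\;\min\left\{1,\frac{(1-E/E_\pi)_+}{1-r}\right\}\quad\text{for all }E. \tag{6}
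$$

Here $r=m_\mu^2/m_\pi^2$ and $(x)_+=\max(x,0)$. The redshifted number distributions $M$ of decaying muons and $\Pi$ of decaying pions are fixed uniquely by the two spectra:

$$
dM=\tfrac1{12}E_\mu^4\,\psi_e''(E_\mu)\,dE_\mu,\qquad d\Pi=E_b^2\,\psi_d(E_b)\,dE_b,\qquad E_b=(1-r)E_\pi . \tag{7}
$$

*Derivation of (a) and (b).* Every neutrino has an ancestor in whose rest frame the emission is isotropic. This is the spinless meson for a direct neutrino or an undisturbed muon. Otherwise it is the unpolarized muon, neutron or nucleus.

Let $n_\alpha(\epsilon)=dN/d^3k$ be the momentum density in that frame, and let $\eta$ be the ancestor's rapidity. A neutrino of rest-frame energy $\epsilon$ is spread uniformly over $[\epsilon e^{-\eta},\epsilon e^{\eta}]$. For $E$ above the rest-frame endpoint, this gives

$$
\frac{dN_\alpha}{dE}=\frac{2\pi}{\sinh\eta}\int_{Ee^{-\eta}}^\infty \epsilon\,n_\alpha(\epsilon)\,d\epsilon .
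$$

We now differentiate, redshift and sum over all ancestors. With $a=(1+z)e^{-\eta}$ and some positive measure $W$,

$$
\psi_\alpha(E)=\sum_{\rm channels}\int dW(a)\;n_\alpha(aE). \tag{8}
$$

Thus $\psi_\alpha$ is a positive superposition of rescaled rest-frame densities. It inherits their positivity, monotonicity and convexity. Positivity is automatic, so it remains to examine $n_e$.

For a muon with four-momentum $p$ and spin vector $S$, the $V-A$ distribution of the electron-flavor neutrino in any frame is

$$
\epsilon\,\frac{dN_e}{d^3k}\propto\big[(p\mp m_\mu S)\cdot k\big]\,\big(m_\mu^2-2p\cdot k\big)_+ .
$$

Write $k=\epsilon\hat k$, where $\hat k$ is a null vector with unit time component. One factor of $\epsilon$ cancels, leaving

$$
\frac{dN_e}{d^3k}\propto\big[(p\mp m_\mu S)\cdot\hat k\big]\,\big(m_\mu^2-2\epsilon\,p\cdot\hat k\big)_+ . \tag{9}
$$

The first bracket is non-negative, because $p\mp m_\mu S$ is future-directed and not spacelike. It is also independent of $\epsilon$. The second factor is convex and non-increasing in $\epsilon$. Averaging over $\hat k$, $p$ and $S$ preserves both properties. This covers depolarized muons and also undisturbed ones, with the full correlation between spin and momentum.

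For an allowed $\beta^\mp$ decay, $n_e\propto p_eE_e\,\mathcal F(Z,E_e)$, where $E_e$ decreases linearly with $\epsilon$. The standard Fermi factor $\mathcal F$ gives

$$
n_e\propto\frac{E_e^2}{\left|1-\exp(\mp2\pi Z\alpha_{\rm em}E_e/p_e)\right|}
$$

below the endpoint, and zero above it. For either sign the denominator decreases as $E_e$ grows, so $n_e$ is non-increasing in $\epsilon$. Equation (8) now gives (a) and (b).

*Derivation of (c).* An unpolarized muon of energy $E_\mu$ yields the spectra $k_\alpha(y)/E_\mu$, with $y=E/E_\mu\le1$ and [15]

$$
k_e=2-6y^2+4y^3,\qquad k_\mu=\tfrac53-3y^2+\tfrac43y^3 . \tag{10}
$$

It contributes $12(1-y)/E_\mu^3$ to $\psi_e$ and $(6-4y)/E_\mu^3$ to $\psi_\mu$. These contributions cancel in Eq. (5). Hence $\psi_d$ comes only from direct pion neutrinos, whose spectrum per pion is $\theta(E_b-E)/E_b$. This proves Eq. (5) and the formula for $\Pi$. Differentiating

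$$
\psi_e(E)=\int 12\,(E_\mu-E)_+\,E_\mu^{-4}\,dM
$$

twice gives the formula for $M$.

Muons are born uniformly in $[rE_\pi,E_\pi]$, so the right-hand side of Eq. (6) counts those born above $E$. It must be at least the number that decay above $E$. This proves necessity.

Conversely, suppose the conditions hold. Then Eq. (7) defines positive distributions. They reproduce both spectra, because a convex non-increasing function vanishing at infinity obeys $\psi_e(E)=\int(E'-E)_+\,\psi_e''(E')\,dE'$. Place these pions at a single redshift. Match the newborn muons to the required decay energies in decreasing order of energy, and stop any surplus muons. By Eq. (6), no muon has to gain energy. This proves sufficiency.

These statements have three direct consequences.

- **Two components suffice.** Any collection of the pion sources in (c) is uniquely the sum of a $(0{:}1{:}0)_{\rm S}$ component $\Phi_d$ and a muon-decay component, with
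$$
\Phi_\mu=\Phi_d+\tfrac16(5+\gamma_e)\Phi_e,\qquad \gamma_e\equiv-\frac{d\ln\Phi_e}{d\ln E}. \tag{11}
$$
Therefore $f\le6/(11+\gamma_e)$ at every energy, for arbitrary spectra. At $\gamma_e=2.5$, the muon fraction on Earth, $7/18-f/6$, is at least $0.315$. Such sources can do little to reduce the track-to-shower ratio.

- **The all-flavor spectrum bounds the flavor.** For $E''\le E'$, statement (a) gives $\psi_e(E')\le\psi_e(E'')\le\psi(E'')$. Hence
$$
f(E)\,\Phi(E)\le\int_E^\infty E'\,\inf_{E''\le E'}\psi(E'')\;dE' . \tag{12}
$$
Choosing $\psi_e$ equal to this running minimum respects (a) and saturates the bound at all energies at once.

- **Breaks cannot be abrupt.** For constant $f>0$, the function $\psi=\gamma\Phi/E^2$ is non-increasing, where $\gamma$ is the local index of $\Phi$. Thus $d\gamma/d\ln E\le\gamma(\gamma+2)$. A softening broken power law with fixed $(1{:}2{:}0)_{\rm S}$ flavor can only be an approximation.

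*Arbitrary polarization.* Source calculations often follow the two muon helicities separately through the cooling [9, 15], so we now drop assumption (iii). Any muon population is a mixture of the states $h=\pm1$, where $h$ is the helicity for $\mu^-$ and its negative for $\mu^+$. Their spectra are [15]

$$
(k_e,k_\mu)=\begin{cases}\big(12y(1-y)^2,\ 2(1-y)^2(1+2y)\big), & h=+1,\\[2pt] \big(4(1-y)^3,\ \tfrac43(1-y^3)\big), & h=-1.\end{cases} \tag{13}
$$

For $h=+1$, the all-flavor spectrum is proportional to $k_+(y)=(1-y)^2(1+8y)$. It *rises* by a factor $27/16$ between $y=0$ and $y=1/4$, so the $E^0$ limit can fail. Every other elementary spectrum in (i) is non-increasing.

For a weighted sum $w_e\Phi_e+w_\mu\Phi_\mu$, the $h=+1$ spectrum is proportional to $(1-y)^2(1+by)$, with $b=2+6w_e/w_\mu$. Its logarithmic slope

$$
\sigma(y)=\frac{by}{1+by}-\frac{2y}{1-y}
$$

is concave. It peaks where $\sqrt b\,(1-y)=\sqrt2\,(1+by)$, with the value

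$$
\kappa=\frac{(\sqrt b-\sqrt2)^2}{b+1}. \tag{14}
$$

It follows that $E^{-\kappa}(w_e\Phi_e+w_\mu\Phi_\mu)$ is always non-increasing. The all-flavor flux has $b=8$ and can rise no faster than $E^{2/9}$. For the three $F_\ell$ we have $b\le17$, so $\kappa<0.41$.

We can also find the best limit between two energies. For $0<t<1$, the ratio $k_+(ty)/k_+(y)$ starts at 1, initially decreases, and diverges as $y\to1$. It is stationary where $\sigma(ty)=\sigma(y)$. For $b=8$ this reduces to $20ty^2+4(1+t)y-1=0$, which has one positive root. Summing over parents gives

$$
\frac{\Phi(tE)}{\Phi(E)}\ge c(t)\equiv\frac{k_+(ty_t)}{k_+(y_t)},\qquad y_t=\frac{1}{2\left(1+t+\sqrt{1+7t+t^2}\right)} . \tag{15}
$$

Equality holds for monoenergetic muons with $h=+1$, in the limit where their parent mesons are so energetic that the direct flux at $E$ is negligible.

## IV. Likelihood Analysis

By (a) and Eq. (3), the expected event density $\lambda_0(u)$ is non-increasing for every flux in our class, whatever its flavor. For arbitrary polarization, use $\delta+0.41$ in place of $\delta$. Any background with a non-increasing density in $u$ can be included in $\lambda_0$ without being modeled.

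For a gap bin $[E_1,E_2]$ and a peak bin $[E_2,E_3]$, the expected counts obey

$$
\frac{N_{\rm gap}}{N_{\rm peak}}\ge\frac{E_2^{1+\delta}-E_1^{1+\delta}}{E_3^{1+\delta}-E_2^{1+\delta}} . \tag{16}
$$

For $(E_1,E_2,E_3)=(0.4,1,2.1)$ PeV, the right-hand side is $0.366$ at $\delta=1/2$ and $0.246$ at $\delta=1$.

A stronger test uses the individual energies. We apply the least concave majorant of Grenander [18] and the likelihood-ratio construction of Ref. [19] to Poisson events.

Let $\lambda(u)$ be the event density predicted by a model with a dip, on a finite energy window. Let $\lambda_*$ be the slope of the least concave function lying above $\int^u\lambda$. Then $\lambda_*$ is non-increasing and equals $\lambda$ outside a set of intervals $I_j$. On each interval it takes a constant value $\lambda_j$, and $H(u)=\int^u(\lambda-\lambda_*)$ is non-positive and vanishes at both ends. Define

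$$
L=\prod_{\text{events }i}\frac{\lambda(u_i)}{\lambda_*(u_i)},\qquad K=\int\lambda\ln\frac{\lambda}{\lambda_*}\,du . \tag{17}
$$

For Poisson events with *any* non-increasing density $\lambda_0$, integration by parts gives

$$
\ln\langle L\rangle_0=\int\lambda_0\left(\frac{\lambda}{\lambda_*}-1\right)du=-\sum_j\frac1{\lambda_j}\int_{I_j}H\,d\lambda_0\le0, \tag{18}
$$

since $H\le0$ and $d\lambda_0\le0$. Markov's inequality then gives ${\rm Prob}(L\ge1/p)\le p$. Thus $1/L$ is a valid $p$-value against all multi-component fluxes simultaneously, at any sample size. To scan over dip positions, one averages $L$ over a set of models chosen in advance, which preserves $\langle L\rangle_0\le1$.

If the dip model is true, then $\langle\ln L\rangle=K$, and $\ln L/K\to1$ as the exposure grows. For an ideal calorimeter no test does better asymptotically. Indeed, by (c), $\lambda_*$ is itself the event density of a population of muon-damped sources. Its relative entropy from the true process is $K$, since the two have equal total counts. By Stein's lemma [20], $K$ is then the largest achievable error exponent.

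There is also a finite-sample converse. Suppose a test has size at most $p<1/2$ and power at least $1/2$. Reducing the data to the test's binary outcome cannot increase relative entropy [20], so

$$
K\ge\tfrac12\ln\frac{1}{4p(1-p)} . \tag{19}
$$

As an application, take an $E^{-\gamma}$ flux with $\gamma>1+\delta$, suppressed by $T=e^{-\tau}$ in a band just below an energy $E_R$. This is a box-shaped idealization of resonant absorption [11]. Set $u=(E/E_R)^{1+\delta}$ and $\zeta=\gamma/(1+\delta)$. Let $N_+$ be the expected number of events above $E_R$. Then $\lambda=(\zeta-1)N_+u^{-\zeta}$ above the edge, and $T$ times this expression in the band.

There is one interval $[u_a,u_b]$, and we assume the band extends below $u_a$. Continuity of $\lambda_*$ and equality of the counts in this interval give

$$
u_a=T^{1/\zeta}u_b,\qquad u_b^{\zeta-1}=\frac{\zeta\,(1-T^{1/\zeta})}{1-T}.
$$

The ratio $\lambda/\lambda_*$ is $(u_a/u)^\zeta$ below the edge and $(u_b/u)^\zeta$ above it. Integrating Eq. (17) yields

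$$
\frac K{N_+}=\zeta(1-T)\ln u_b+\tau T-(1-T)=\frac{\zeta-1}{24\,\zeta}\,\tau^3+O(\tau^4). \tag{20}
$$

The exposure needed to exclude every astrophysical mixture therefore grows as $\tau^{-3}$ for a shallow dip. Against a known power law it would grow only as $\tau^{-2}$.

For a completely empty band $[u_1,1]$, the interval starts at $u_1$, and

$$
u_b^{-\zeta}(u_b-u_1)=\frac{1-u_b^{1-\zeta}}{\zeta-1},\qquad \frac K{N_+}=\zeta\left[\ln u_b-\frac{1-u_b^{1-\zeta}}{\zeta-1}\right]. \tag{21}
$$

Table I evaluates these formulas.

| Feature | $K/N_+$ | $N_+$ for which $\langle\ln L\rangle$ reaches $3\sigma$ | Lower limit on $N_+$ for any $3\sigma$ test |
|---|---|---|---|
| $\tau=1$ | 0.0101 | 651 | 257 |
| $\tau=2$ | 0.0499 | 133 | 52 |
| $\tau=3$ | 0.105 | 63 | 24 |
| Empty from $0.4E_R$ to $E_R$ | 0.227 | 29 | 11 |

**Table I.** Events needed above the edge to reject all multi-component fluxes, for $\gamma=2.5$, $\delta=1/2$ and a background-free ideal calorimeter. Here $3\sigma$ means $p=1.35\times10^{-3}$. The last column follows from Eq. (19).

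Even an empty gap at 400 TeV–1 PeV needs more than 11 expected PeV events before any such test can reject an astrophysical origin with even odds.

## V. An Optimal Two-Component Solution

We measure the gap at $E_1$ relative to a peak at $E_2$ by

$$
\mathcal D=\frac{E_1^2\,\Phi(E_1)}{E_2^2\,\Phi(E_2)},\qquad t=\frac{E_1}{E_2}<1 .
$$

Ref. [4] illustrates Eq. (1) with the best-fit indices $(\gamma_1,\gamma_2)=(2.4,2.5)$. For these, $E^{2.4}\Phi$ is decreasing, so $\mathcal D\ge t^{-0.4}>1$. That flux has no valley in $E^2\Phi$. We now find the smallest $\mathcal D$ that any flux can have.

Let $f$ and $\gamma_e$ be evaluated at $E_2$, and define

$$
G_1=\frac{\gamma_e(1-t^2)}2,\qquad G_2=\frac{s(1-t)^2(1+2t)}6,\qquad G_3=\frac{s(1-t^3)}{18},
$$

$$
s=\frac{3\gamma_e^2+\sqrt{9\gamma_e^4+24\gamma_e^3}}{12}.
$$

For arbitrary polarization, Eq. (15) gives $\mathcal D\ge t^2c(t)$. Under assumption (iii), the limits are

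$$
\mathcal D\ge t^2\,(1+fG_1)\qquad\text{for all sources}, \tag{22}
$$

$$
\mathcal D\ge t^2\left[1+f\left(\tfrac32G_1+\tfrac32G_2+G_3\right)\right]\qquad\text{for the pion sources of (c)}, \tag{23}
$$

$$
\frac{f(E_1)}{f(E_2)}\,\mathcal D\ge\begin{cases}t^2(1+G_1)&\text{for all sources},\\ t^2(1+G_1+G_2)&\text{without }\beta\text{ decay}.\end{cases} \tag{24}
$$

Equation (24) assumes $f(E_2)>0$. If the flavor is constant around a peak of $E^2\Phi$, then $\gamma_e=2$ and $s=1+\sqrt{21}/3$. If it is constant across the gap as well, the first line of Eq. (24) becomes $\mathcal D\ge t^2(2-t^2)$.

*Derivation.* If $f=0$, the limits reduce to $\mathcal D\ge t^2$, which follows from (a). Otherwise choose units with $E_2=1$ and $\Phi_e(1)=1$. Then $\psi_e(1)=\gamma_e$ and $\Phi(1)=1/f$.

By (a), $\psi_e\ge\gamma_e$ on $(t,1)$, so $\Phi_e(t)\ge1+G_1$. This is the first line of Eq. (24). Adding $\Phi_\mu(t)\ge\Phi_\mu(1)$ gives Eq. (22).

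Without $\beta$ decay, $\psi_e$ is convex. Let $-\tilde s$ be its left derivative at $E=1$. The function lies above its tangent, so $\psi_e\ge[\gamma_e-\tilde s(E-1)]_+$. The normalization then requires

$$
1=\int_1^\infty E\,\psi_e\,dE\ \ge\ \frac{\gamma_e^2}{2\tilde s}+\frac{\gamma_e^3}{6\tilde s^2}. \tag{25}
$$

The right-hand side decreases with $\tilde s$ and equals 1 at $\tilde s=s$. Hence $\tilde s\ge s$. For $E<1$ we therefore have

$$
\psi_e\ge\gamma_e+s(1-E),\qquad -\psi_e'\ge s .
$$

Integrating $E\psi_e$ over $(t,1)$ gives $\Phi_e(t)\ge1+G_1+G_2$, which is the second line of Eq. (24). For the sources in (c), Eq. (5) gives $\psi\ge(9\psi_e-E\psi_e')/6$. Integrating $E\psi$ over $(t,1)$ yields Eq. (23).

*Sharpness.* For Eq. (22) and the first line of Eq. (24), take $\psi_e=\gamma_e$ up to $E^2=1+2/\gamma_e$ and zero beyond. Choose $\Phi_\mu$ flat across the gap in the first case, and proportional to $\Phi_e$ in the second. These fluxes obey (a) and give equality. A step in $\psi_e$ is the limit of an allowed $\beta^-$ decay with a small endpoint energy. If neutrons are the only $\beta$ emitters, the optimum for constant flavor lies between the two lines of Eq. (24).

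The other two limits are attained by pion sources for every $0<f<6/(11+\gamma_e)$. Take $\psi_e=[\gamma_e-s(E-1)]_+$, which corresponds to monoenergetic muons. By Eq. (11), $\Phi_d(1)>0$.

- For Eq. (23), choose $\Phi_d$ flat across the gap.
- For the second line of Eq. (24), keep $f$ constant for $E\le1$. Equation (5) then requires $(1-f)/f\ge\frac12+sE/(6\psi_e)$. The right-hand side is largest at $E=1$. There it is at most $(5+\gamma_e)/6$, because Eq. (25) shows that $s\le\gamma_e(\gamma_e+2)$. The requirement therefore holds.

In both cases, continuing $\Phi_d$ flat to a high enough energy supplies the pions needed for Eq. (6).

| Class of fluxes | Smallest $\mathcal D$ |
|---|---|
| Any flavor, any muon polarization | 0.132 |
| Any flavor | 0.160 |
| $(1{:}2{:}0)_{\rm S}$ at the peak, all sources | 0.205 |
| $(1{:}2{:}0)_{\rm S}$ at the peak, pion sources of (c) | 0.256 |
| Constant $f>0$, all sources | 0.294 |
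| Constant $f>0$, no $\beta$ decay | 0.338 |
| Eq. (1) with the indices $(2.4,2.5)$ | 1.44 |

**Table II.** The deepest gap at 400 TeV below a peak at 1 PeV. Rows 2–6 use assumption (iii), and rows 3–6 take $\gamma_e=2$.

The second row of Table II is attained by a two-component flux,

$$
\Phi(E)=\Phi_{\rm low}(E)+\Phi_2\,\theta(E_c-E),\qquad E_c>E_2 . \tag{26}
$$

Here $\Phi_{\rm low}$ is any allowed flux that ends below $E_1$. The second term comes from a narrow distribution of pions whose muons are damped [21]. This flux lowers $\mathcal D$ by at least a factor of nine relative to the example of Ref. [4]. Under assumption (iii), no number of additional components can lower it further.

The flavor of the upper component is forced. If $\mathcal D=t^2$, then $\psi$ vanishes on $(E_1,E_2)$. Since $\psi_e$ is non-negative and non-increasing, it vanishes at all higher energies too. The flux above $E_1$ is therefore purely $(0{:}1{:}0)_{\rm S}$.

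This conclusion is stable near the limit. For any $E_3>E_2$, convexity of $\Phi_e$ in $E^2$, monotonicity of $\Phi_\mu$ and $\Phi_e(E_3)\le\Phi(E_3)$ give

$$
f(E_2)\,\Phi(E_2)\le\Phi(E_3)+\frac{E_3^2-E_2^2}{E_2^2-E_1^2}\,\big[\Phi(E_1)-\Phi(E_2)\big]. \tag{27}
$$

The two features discussed in Ref. [4] are thus linked. By Eq. (24), a gap deeper than the constant-flavor limit requires either $f(E_2)=0$ or a gap that is more electron-rich than the peak. The deepest gap raises the muon fraction on Earth from $1/3$ to $7/18$ at the peak. Any reduction of tracks must come from the lower component, which may still be $(1{:}0{:}0)_{\rm S}$. This is the pairing that the flavor scan of Ref. [4] mildly preferred.

For comparison with the three-year sample, consider the probability that three events in 0.4–2.1 PeV all lie above 1 PeV. For an ideal calorimeter with $\delta=1/2$, it is:

- $0.025$ for a single $E^{-2.3}$ flux;
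- at most $0.021$ for Eq. (1) with indices $(2.4,2.5)$, since $E^{2.4}\Phi$ is decreasing;
- $0.39$ for Eq. (26) with $E_c=2.1$ PeV, the maximum allowed by Eq. (16).

These bins were chosen after the data were seen, so the comparison shows only what the fluxes can do. IceCube found a gap this large in 43% of realizations of its continuous fit [1]. Partial energy deposition in a real detector would also make the gap of Eq. (26) shallower.

Our limits apply directly to logarithmic bin averages of $E^2\Phi$. With three bins per decade, as in the segmented fit of Ref. [2], the average can rise from one bin to the next by at most a factor $10^{2/3}=4.6$. For arbitrary polarization, Eq. (15) raises this to $5.5$.

## VI. Conclusion

We have replaced the parametric two-component description of the IceCube gap by limits valid for any number of meson, muon and neutron components. They follow from the fact that $-\Phi'/E$ is a superposition of rest-frame momentum densities. This makes the electron-flavor spectrum convex in $E^2$ and gives a complete characterization of pion sources with depolarized muons.

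The depth of a gap then constrains its flavor. For undisturbed or depolarized muons, the deepest gap is produced by two components, of which the upper one is purely muon-flavored. Polarized, cooled muons can deepen it only by the factor $c(t)$, which is 0.82 for the 400 TeV–1 PeV gap.

We do not claim that the present deficit is real, and our event numbers refer to an idealized detector. The test of Section IV can be applied to the data once $\delta$ is fixed from the detector response. A significant violation of the limits for arbitrary polarization would exclude every mixture of these sources with standard propagation.

## References

[1] IceCube Collaboration, Phys. Rev. Lett. **113**, 101101 (2014), arXiv:1405.5303.

[2] IceCube Collaboration, arXiv:2507.22233 and arXiv:2507.22234.

[3] IceCube Collaboration, arXiv:2510.24957.

[4] C.-Y. Chen, P. S. B. Dev and A. Soni, Phys. Rev. D **92**, 073001 (2015), arXiv:1411.5658.

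[5] A. C. Vincent, S. Palomares-Ruiz and O. Mena, arXiv:1605.01556.

[6] Y. Sui and P. S. B. Dev, arXiv:1804.04919.

[7] D. F. G. Fiorillo and M. Bustamante, arXiv:2301.00024.

[8] Q. Liu *et al.*, arXiv:2312.07649.

[9] W. Winter, D. F. G. Fiorillo and S. Buson, arXiv:2603.15754.

[10] V. Barger, arXiv:2611.28037.

[11] K. Ioka and K. Murase, arXiv:1404.2279; K. C. Y. Ng and J. F. Beacom, arXiv:1404.2288; C. Creque-Sarbinowski, J. Hyde and M. Kamionkowski, arXiv:2005.05332.

[12] F. W. Stecker, *Cosmic Gamma Rays* (NASA, 1971); T. K. Gaisser, *Cosmic Rays and Particle Physics* (Cambridge, 1990).

[13] K. Murase, D. Guetta and M. Ahlers, arXiv:1509.00805.

[14] K. Agashe, R. Franceschini and D. Kim, arXiv:1209.0772; K. Agashe *et al.*, arXiv:1212.5230.

[15] P. Lipari, M. Lusignoli and D. Meloni, arXiv:0704.0718.

[16] V. Bargmann, L. Michel and V. L. Telegdi, Phys. Rev. Lett. **2**, 435 (1959).

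[17] A. Cooper-Sarkar, P. Mertsch and S. Sarkar, arXiv:1106.3723.

[18] U. Grenander, Skand. Aktuarietidskr. **39**, 125 (1956).

[19] P. Grünwald, R. de Heide and W. Koolen, arXiv:1906.07801.

[20] T. M. Cover and J. A. Thomas, *Elements of Information Theory*, 2nd ed. (Wiley, 2006).

[21] J. P. Rachen and P. Mészáros, arXiv:astro-ph/9802280; T. Kashti and E. Waxman, arXiv:astro-ph/0507599.
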